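\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\trace}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\Mm}{\mathcal{M}^-}
\newcommand{\Pp}{\mathcal{P}^+}
\newcommand{\Pm}{\mathcal{P}^-}
\newcommand{\cL}{\mathcal L}

\title{Splitting of viscosity solutions in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

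\begin{document}

\begin{abstract}
Jesus recently proved that, in a $C^2$ domain, a solution of two-sided Pucci inequalities is the sum of a solution of the same inequalities vanishing on the boundary and a solution of the homogeneous inequalities. We show that this splitting holds in every bounded open subset of $\R^d$ if and only if $\Lambda>(d-1)\lambda$. For general ellipticity constants, we obtain it under a thickness condition on the complement, which can hold at boundary points that are irregular for the Laplacian. The right-hand sides are only assumed to be in $L^d$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $d\geq2$, and $\Omega\subset\R^d$ is a bounded open set, on which no regularity is imposed. Given constants $0<\lambda\leq\Lambda$ and $K\geq0$, we write
\[
 \Mp(M)=\max_{\lambda I\leq A\leq\Lambda I}\trace(AM),\qquad
 \Mm(M)=\min_{\lambda I\leq A\leq\Lambda I}\trace(AM)
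\]
for the Pucci operators, and we set
\[
 \mathcal P^\pm(\xi,M)=\mathcal M^\pm(M)\pm K|\xi|,\qquad
 \mathcal P^\pm[z]=\mathcal P^\pm(Dz,D^2z).
\]
For $f_1\leq f_2$ in $L^d(\Omega)$, consider the class
\[
 S(f_1,f_2;\Omega)=\left\{z\in C(\overline\Omega):\ \Pp[z]\geq f_1\ \text{ and }\ \Pm[z]\leq f_2\ \text{ in }\Omega\right\},
\]
where the inequalities hold in the $L^d$-viscosity sense. For continuous data this is the usual viscosity sense. We say that $\Omega$ has the \emph{splitting property} if, for all such $f_1,f_2$, every $u\in S(f_1,f_2;\Omega)$ can be written as
\begin{equation}\label{e:splitting}
 u=v+w,\qquad v\in S(f_1,f_2;\Omega),\qquad v=0\ \text{ on }\p\Omega,\qquad w\in S(0,0;\Omega),
\end{equation}
with no change in $\lambda,\Lambda,K$.

The problem of finding such a decomposition was posed by Silvestre and Sirakov \cite[Section 1.1]{SS}. Jesus \cite{J} solved it in $C^2$ domains, in the two cases they asked about: $f_2=-f_1=L$ constant, and $f_1=f_2\in C(\overline\Omega)$ with $K=0$. He approximates $u$ by the solution of a penalized equation, and then solves the same equation with zero boundary values. These values survive in the limit because of barriers that apply to the whole class. Such barriers are superharmonic, so they exist only at points that are regular for the Laplacian.

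It is natural to expect that the splitting itself needs at least this much regularity. Our first result shows that, above a sharp threshold, it needs none.

\begin{theorem}\label{t:all}
Every bounded open subset of $\R^d$ has the splitting property if and only if
\[
 \Lambda>(d-1)\lambda.
\]
If $\Lambda\leq(d-1)\lambda$, then \eqref{e:splitting} fails in $B_1\setminus\{0\}$ for $u=1-|x|^2$.
\end{theorem}

In the plane, the splitting therefore holds in all bounded open sets as soon as $\lambda<\Lambda$. The ratio $d-1$ is known from the study of isolated singularities of Pucci equations \cite{La,ASS}. However, Theorem \ref{t:all} is not a statement about the solvability of a given Dirichlet problem. Whatever $\lambda$ and $\Lambda$ are, the class contains the Laplacian, for which a point is removable. For instance, take $K=0$, $u=1-|x|^2$ and $f_1=f_2=-2d\lambda$. The only linear operator in the class that sends $u$ to $-2d\lambda$ is $\lambda\Delta$, and the problem $\lambda\Delta v=-2d\lambda$ has no solution vanishing on the boundary of the punctured ball. Thus $v$ cannot be obtained by linearizing at $u$.

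For general ellipticity constants we use the following notion. It involves only subsolutions of the \emph{minimal} operator, which form the smallest class of subsolutions available.

\begin{definition}\label{d:thick}
Let $\delta\in(0,1)$ and $r_0>0$. A nonempty closed set $E\subset\R^d$ is \emph{$(\delta,r_0)$-thick} if, for all $y\in E$ and $0<r\leq r_0$, every $z\in USC(B_r(y))$ with
\[
 \Mm(D^2z)\geq0\ \text{ and }\ z\leq1\ \text{ in }B_r(y),\qquad z\leq0\ \text{ on }E\cap B_r(y),
\]
satisfies $z\leq1/2$ in $B_{\delta r}(y)$. It is \emph{thick} if this holds for some $\delta,r_0$.
\end{definition}

We denote by $\omega_u(R)$ the supremum of $|u(x)-u(x')|$ over all points of the domain of $u$ with $|x-x'|\leq R$.

\begin{theorem}\label{t:thick}
Suppose that each $x_0\in\p\Omega$ satisfies one of the following conditions:
\begin{itemize}
 \item[(a)] $x_0$ belongs to a thick set contained in $\R^d\setminus\Omega$;
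 \item[(b)] there is $0\leq\psi\in C(\Omega)$ with $\Pp[\psi]\leq-1$ in $\Omega$ and $\psi(x)\to0$ as $x\to x_0$.
\end{itemize}
Then $\Omega$ has the splitting property. Moreover, $v$ can be chosen so that, for every $(\delta,r_0)$-thick set $E\subset\R^d\setminus\Omega$, all $x\in\Omega$ and all $0<R\leq\min\{1,r_0\}$,
\begin{equation}\label{e:modulus}
 |v(x)|\leq N\omega_u(R)+N\left(\frac{\dist(x,E)}{R}\right)^{\gamma}\big\||f_1|+|f_2|\big\|_{L^d(\Omega)}.
\end{equation}
The constants $N$ and $\gamma>0$ depend only on $d,\lambda,\Lambda,K,\delta$ and $\diam\Omega$.
\end{theorem}

Condition (b) is the classical barrier condition. It holds at points with an exterior ball, so for $d\geq2$ Theorem \ref{t:thick} contains both theorems of \cite{J}. The new case is (a). It should be compared with the Wiener-type sufficient condition of Lee and Lee \cite{LL} for the regularity of a boundary point, which requires the complement to be large for both an operator and its dual. Here it only has to be large for one of the two Pucci operators.

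Thickness can be checked with the $p$-capacity. Following \cite{Le}, a closed set $E$ is \emph{uniformly $p$-fat} if, for some $c,r_0>0$,
\[
 \operatorname{cap}_p\big(E\cap\overline B_r(y),B_{2r}(y)\big)\geq c\,r^{d-p}\qquad\text{for all }y\in E,\ 0<r\leq r_0.
\]

\begin{theorem}\label{t:fat}
Let $p=1+\Lambda/\lambda$. If each point of $\p\Omega$ belongs to a uniformly $p$-fat subset of $\R^d\setminus\Omega$, then $\Omega$ has the splitting property. The exponent is sharp: if $\Pi$ is a linear subspace of dimension $0\leq k\leq d-2$, then $B_1\setminus\Pi$ has the splitting property if and only if $p>d-k$, that is, $\Lambda>(d-k-1)\lambda$.
\end{theorem}

Since $p\geq2$, this covers Lipschitz domains and domains with the capacity density condition, for all ellipticity constants. A closed connected set with more than one point is uniformly $p$-fat for $p>d-1$; see \cite[Theorem 5.9]{HK}. Hence, if $\Lambda>(d-2)\lambda$, it suffices that no component of $\R^d\setminus\Omega$ be a single point. For $d=3$ and $\lambda<\Lambda$, this includes the domain with a Lebesgue spine.

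When $K=0$ and $\lambda=\Lambda$, condition (b) is regularity for the Laplacian. It is then also necessary, because the part $v$ of $u=-|x|^2$ is a barrier. So for $K=0$ the planar sets with the splitting property are completely determined. In Remark \ref{r:converse} we show, also for $K=0$, that thickness of the complement is equivalent to a scale-invariant form of the splitting. We do not obtain a pointwise characterization in the range $\lambda<\Lambda\leq(d-1)\lambda$.

The proof has three steps.
\begin{itemize}
 \item We reduce to a smooth $u$ solving a linear equation $\cL u=f$ in a smooth subset of $\Omega$. For this we use the penalized operator introduced in \cite{J}. That viscosity solutions can be approximated by strong solutions of nearby equations is due to Jensen \cite{Jen} and to Jensen, Kocan and \'Swi\k{e}ch \cite{JKS}, and Lemma \ref{l:approximation} is a variant of their results.
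 \item We construct a splitting with $|v|$ bounded by the solution $z$ of a Bellman equation. This equation chooses, at each point, between $\cL$ and $\Mm$. Choosing $\Mm$ produces an error of size $|D^2u|$.
 \item We prove that $z$ is small near a thick set, although no useful bound on $D^2u$ is available. The key point is that $z+su$ is a subsolution of $\cL$, up to an error $(1+|s|)|f|$, for every real $s$. Taking $|s|$ large, we show that $D^2u$ is negligible in measure near any point where $z$ fails to decay.
\end{itemize}
The last step, Proposition \ref{p:boundary}, is the main new ingredient.

\section{Preliminaries}

We write $|M|$ for the operator norm of a matrix and $\|\cdot\|_d$ for the norm of $L^d(\R^d)$. The functions $f_1,f_2$ are extended by zero. A \emph{smooth set} is a bounded open set with $C^\infty$ boundary. A linear operator $\cL z=\trace(A(x)D^2z)+\beta(x)\cdot Dz$ is \emph{admissible} if its coefficients are measurable, $\lambda I\leq A\leq\Lambda I$ and $|\beta|\leq K$. In that case $\Pm\leq\cL\leq\Pp$.

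\begin{definition}
Let $D$ be open, $f\in L^d(D)$ and $z\in C(D)$. We say that $\mathcal P^\pm[z]\geq f$ in the $L^d$-viscosity sense if
\[
 \operatorname*{ess\,lim\,sup}_{x\to x_0}\big(\mathcal P^\pm[\phi](x)-f(x)\big)\geq0
\]
whenever $\phi\in W^{2,d}_{\rm loc}(D)$ and $z-\phi$ has a local maximum at $x_0$. We say that $\mathcal P^\pm[z]\leq f$ if $\mathcal P^\mp[-z]\geq-f$.
\end{definition}

We use four facts from \cite[Propositions 2.9 and 3.3, Theorem 3.8, Corollary 3.10]{CCKS}.
\begin{itemize}
 \item For continuous $f$, it is equivalent to test with $C^2$ functions, as in \cite{CIL}. In this case we also allow semicontinuous sub- and supersolutions.
 \item (ABP estimate.) If $D$ is bounded, $z\in C(\overline D)$ and $\Pp[z]\geq-f$, then $\sup_Dz\leq\sup_{\p D}z+C\|f^+\|_{L^d(D)}$, with $C=C(d,\lambda,\Lambda,K,\diam D)$. This applies in particular to strong subsolutions.
 \item (Stability.) The inequalities pass to the limit when the functions converge locally uniformly and the right-hand sides converge in $L^d$.
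 \item If $B$ is a ball and $f\in L^d(B)$, there is $\chi\in W^{2,d}_{\rm loc}(B)\cap C(\overline B)$ with $\Pp[\chi]=f$ a.e.\ and $\chi=0$ on $\p B$.
\end{itemize}

For equations with continuous ingredients we rely on the next statement, which is \cite[Lemmas 2.2 and 2.3]{J} and rests on the standard theory of \cite{CIL}.

\begin{lemma}\label{l:dirichlet}
Let $D$ be a smooth set. Let $H(x,s,\xi,M)$ be continuous, nonincreasing in $s$, and uniformly continuous in $x\in\overline D$, uniformly in the other variables. Assume that $H(x,s,0,0)$ is bounded and
\begin{equation}\label{e:elliptic}
 \Pm(\xi-\xi',M-M')\leq H(x,s,\xi,M)-H(x,s,\xi',M')\leq\Pp(\xi-\xi',M-M').
\end{equation}
Then the equation $H=0$ obeys the comparison principle in every open subset of $D$, and it has a unique solution in $C(\overline D)$ with any given continuous boundary values. Furthermore, for $L\geq0$ constant, the functions in $S(-L,L;D)$ with given boundary values form a relatively compact subset of $C(\overline D)$.
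\end{lemma}

Note that \eqref{e:elliptic} is preserved under maxima and minima of operators.

We also need two interior estimates. The first is the weak Harnack inequality (\cite[Theorem 4.8]{CC} for $K=0$, and \cite{KS} in general) applied to $\sup_{B_{4\rho}}Z-Z$, combined with Chebyshev's inequality.

\begin{lemma}\label{l:harnack}
There is $C_H=C_H(d,\lambda,\Lambda,K)\geq2$ with the following property. Let $Z,h\in C(\overline B_{4\rho})$ satisfy $\Mp(D^2Z)+\kappa|DZ|\geq-h$ in $B_{4\rho}$, where $0\leq\kappa\rho\leq K$. Then
\[
 \sup_{B_{4\rho}}Z-Z(y)\leq C_H\Big(\sup_{B_{4\rho}}Z-\sup_{B_\rho}Z+\rho\|h\|_{L^d(B_{4\rho})}\Big)
\]
for all $y$ in a subset of $B_\rho$ of measure greater than $|B_\rho|/2$.
\end{lemma}

The second is the one-sided form of the $W^{2,\varepsilon}$ estimate of Lin \cite{Lin}. It is a rescaling of \cite[Lemma 7.8]{CC}.

\begin{lemma}\label{l:paraboloids}
Let $B$ be a ball and let $B^*$ be the concentric ball whose radius is $12\sqrt d$ times larger. Let $W,h\in C(\overline{B^*})$ satisfy $\Mp(D^2W)\geq-h$ in $B^*$ and $\|W\|_{L^\infty(B^*)}+\|h\|_{L^d(B^*)}\leq C_0$. For each $\tau>0$ there is $C_1=C_1(d,\lambda,\Lambda,B,C_0,\tau)$ such that, at every point of $B$ outside a set of measure at most $\tau$, the function $W$ is touched from above by a paraboloid with Hessian $C_1I$.
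\end{lemma}

We end this section with our examples of thick sets.

\begin{lemma}\label{l:examples}
\textup{(i)} Let $0\leq k\leq d-2$ and $\Lambda>(d-k-1)\lambda$. There is $\delta=\delta(d,k,\lambda,\Lambda)$ such that every $k$-dimensional affine subspace is $(\delta,1)$-thick. In particular, if $\Lambda>(d-1)\lambda$, every nonempty closed set is $(\delta,1)$-thick.

\textup{(ii)} If $p=1+\Lambda/\lambda$, every nonempty uniformly $p$-fat set is thick.
\end{lemma}

\begin{proof}
Let $z$ be as in Definition \ref{d:thick}.

(i) Call the subspace $\Pi$. By scaling we may take $y=0$ and $r=1$. Put $\sigma=\dist(\cdot,\Pi)$ and fix $0<\kappa<1-(d-k-1)\lambda/\Lambda$. In $B_1\setminus\Pi$,
\[
 \Mm(D^2\sigma^\kappa)=\kappa\sigma^{\kappa-2}\big((d-k-1)\lambda-(1-\kappa)\Lambda\big)\leq-c<0.
\]
For large $C$, the function $\phi=|x|^2+C\sigma^\kappa$ therefore satisfies $\Mm(D^2\phi)<0$ there, so $z-\phi$ has no local maximum in $B_1\setminus\Pi$. Its upper limits on $\Pi$ and on $\p B_1$ are nonpositive. Hence $z\leq\phi$, and $\phi\leq1/2$ in $B_\delta$ for small $\delta$. The last assertion follows from the case $k=0$, since a closed union of $(\delta,1)$-thick sets is $(\delta,1)$-thick.

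(ii) If $\phi\in C^2$ and $D\phi\neq0$, then with $\nu=D\phi/|D\phi|$,
\[
 \lambda|D\phi|^{2-p}\Delta_p\phi=\trace\big((\lambda I+(\Lambda-\lambda)\nu\otimes\nu)D^2\phi\big)\geq\Mm(D^2\phi).
\]
Thus $1-z$ is a viscosity supersolution of the $p$-Laplace equation, and so it is $p$-superharmonic \cite[Theorem 2.5]{JLM}. It is nonnegative in $B_r(y)$ and at least $1$ on the compact set $E'=E\cap\overline B_{r/4}(y)$. Maz'ya's lower bound for capacitary potentials (see \cite[Lemma 6.21 and Chapter 8]{HKM}) gives
\[
 1-z\geq c\,\big(r^{p-d}\operatorname{cap}_p(E',B_{r/2}(y))\big)^{1/(p-1)}\geq c'>0\quad\text{in }B_{r/4}(y),
\]
with $c'$ independent of $y$ and $r$. Iterating this a fixed number of times proves the claim.
\end{proof}

\section{Approximation by penalized equations}

We use the penalization of \cite[Lemma 3.1]{J} twice. The first application replaces $u$ by a smooth solution of a linear equation.

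\begin{lemma}\label{l:approximation}
Let $u\in S(f_1,f_2;\Omega)$, let $D\Subset\Omega$ be a smooth set, and let $\eta>0$. There are an admissible operator $\cL$ with coefficients in $C^\infty(\R^d)$, functions $\tilde u\in C^\infty(\overline D)$ and $\tilde f\in C_c^\infty(\R^d)$, and a measurable $f$ with $f_1\leq f\leq f_2$, such that
\[
 \cL\tilde u=\tilde f\ \text{ in }D,\qquad \|\tilde u-u\|_{L^\infty(D)}\leq\eta,\qquad\|\tilde f-f\|_d\leq\eta.
\]
\end{lemma}

\begin{proof}
It is enough to obtain the two bounds with $C\eta$ in place of $\eta$, where $C$ does not depend on $\eta$. Fix a smooth set $D'$ with $D\Subset D'\Subset\Omega$. Let $g_1\leq g_2$ be mollifications of $f_1,f_2$ with $\|g_i-f_i\|_d\leq\eta$. For $\varepsilon>0$, set
\[
 H_\varepsilon(x,s,\xi,M)=\max\Big\{\Pm(\xi,M)-g_2(x),\ \min\Big\{\Pp(\xi,M)-g_1(x),\ \lambda\trace M+\frac{u(x)-s}{\varepsilon}\Big\}\Big\}.
\]
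By Lemma \ref{l:dirichlet}, the equation $H_\varepsilon=0$ has a solution $z_\varepsilon$ in $D'$ with $z_\varepsilon=u$ on $\p D'$. Since $\Pm-g_2\leq H_\varepsilon\leq\Pp-g_1$, we have $z_\varepsilon\in S(g_1,g_2;D')$. So $z_\varepsilon$ converges uniformly to some $z_0$ along a sequence $\varepsilon\to0$.

We claim that $|z_0-u|\leq C\eta$. Let $U=\{x\in D':z_0(x)>u(x)\}$. Suppose that $z_0-\phi$ has a strict local maximum at a point of $U$, with $\phi\in C^2$. At the nearby maximum points of $z_\varepsilon-\phi$, the third entry of $H_\varepsilon$ tends to $-\infty$, so the first entry must be nonnegative. Therefore $\Pm[z_0]\geq g_2$ in $U$.

In a ball containing $\overline\Omega$, let $\chi$ be the strong solution of $\Pp[\chi]=-|f_2-g_2|$ with zero boundary values. The ABP estimate gives $0\leq\chi\leq C\eta$. If $\phi$ touches $u+\chi$ from below, then $\phi-\chi\in W^{2,d}_{\rm loc}$ is a test function for $u$, and
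\[
 \Pm[\phi]-g_2\leq\Pm[\phi-\chi]+\Pp[\chi]-g_2\leq\Pm[\phi-\chi]-f_2\quad\text{a.e.}
\]
Hence $\Pm[u+\chi]\leq g_2$. Since $z_0=u$ on $\p U$, comparison yields $z_0\leq u+\chi$ in $U$. The set $\{z_0<u\}$ is treated symmetrically, and the claim follows. We now fix $\varepsilon$ so that $z=z_\varepsilon$ satisfies $|z-u|\leq C\eta$.

Because $\Pm(\xi,M)\leq\lambda\trace M\leq\Pp(\xi,M)$, we have
\[
 |H_\varepsilon(x,z(x),\xi,M)-\lambda\trace M|\leq\|g_1\|_\infty+\|g_2\|_\infty+\varepsilon^{-1}\|u-z\|_\infty.
\]
Thus $\Delta z$ is bounded in the viscosity sense, and so in the sense of distributions. It follows that $z\in W^{2,q}_{\rm loc}(D')$ for all $q<\infty$. In particular $z$ is twice differentiable a.e., and $\Pp[z]\geq g_1$, $\Pm[z]\leq g_2$ hold a.e. The function $g=\max\{g_1,\Pm[z]\}$ then lies both between $g_1$ and $g_2$ and between $\Pm[z]$ and $\Pp[z]$. Taking a pointwise convex combination of admissible operators that realize $\Pm[z]$ and $\Pp[z]$, we find an admissible $\cL_0$ with $\cL_0z=g$ a.e.\ in $D$. Outside $D$, put $\cL_0=\lambda\Delta$ and $g=g_1$.

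Let $\cL_j$ and $g^j$ be obtained by mollifying the coefficients of $\cL_0$ and the function $g$. The operators $\cL_j$ are admissible. Let $u_j\in C^\infty(\overline D)$ solve $\cL_ju_j=g^j$ in $D$, with smooth boundary values converging uniformly to those of $z$. By dominated convergence,
\[
 \cL_j(u_j-z)=g^j-g+(\cL_0-\cL_j)z\longrightarrow0\quad\text{in }L^d(D),
\]
so $u_j\to z$ uniformly by the ABP estimate. Finally, $f=\max\{f_1,\min\{f_2,g\}\}$ satisfies $|f-g|\leq|f_1-g_1|+|f_2-g_2|$. We take $(\cL,\tilde u,\tilde f)=(\cL_j,u_j,g^j)$ with $j$ large.
\end{proof}

The second application splits a smooth solution. We do not ask $v$ to solve the equation of $u$. Instead, we penalize its distance from zero among all the splittings.

\begin{lemma}\label{l:smooth}
Let $D$ be a smooth set and $\cL$ an admissible operator with smooth coefficients. Suppose that $u,f\in C^\infty(\overline D)$ and $\cL u=f$ in $D$. There is $z\in C^2(\overline D)$, with $z\geq0$ in $D$ and $z=0$ on $\p D$, such that
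\begin{equation}\label{e:two}
 \cL z\geq-|f|,\qquad\Mm(D^2z)\geq-|f|-d\Lambda|D^2u|\qquad\text{in }D,
\end{equation}
and with the following property. For each $\eta>0$ there is $v\in S(f,f;D)$ with $u-v\in S(0,0;D)$ and $|v|\leq z+\eta$.
\end{lemma}

\begin{proof}
Let $z$ solve
\begin{equation}\label{e:bellman}
 \min\big\{\cL z+|f|,\ \Mm(D^2z)+|f|+d\Lambda|D^2u|\big\}=0\ \text{ in }D,\qquad z=0\ \text{ on }\p D.
\end{equation}
This is a uniformly elliptic Bellman equation with Lipschitz data in a smooth set. By the Evans--Krylov theory, in the form given by Safonov \cite{Sa}, it has a solution in $C^2(\overline D)$. Clearly \eqref{e:two} holds. Also $\Pm[z]\leq0$, so $z\geq0$.

Define
\begin{align*}
 F^-(x,\xi,M)&=\max\big\{\Pm(\xi,M)-f(x),\ \Pm(\xi-Du(x),M-D^2u(x))\big\},\\
 F^+(x,\xi,M)&=\min\big\{\Pp(\xi,M)-f(x),\ \Pp(\xi-Du(x),M-D^2u(x))\big\}.
\end{align*}
Since $u$ is smooth, the inequalities $F^-[v]\leq0\leq F^+[v]$ imply $v\in S(f,f;D)$ and $u-v\in S(0,0;D)$ for any $v\in C(\overline D)$. The equation $\cL u=f$ gives
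\begin{equation}\label{e:order}
 F^-(x,\xi,M)\leq\trace(A(x)M)+\beta(x)\cdot\xi-f(x)\leq F^+(x,\xi,M),
\end{equation}
where $A,\beta$ are the coefficients of $\cL$. Directly from the definitions,
\[
 F^-(x,\xi,M)\leq\Mm(M)+|f|+d\Lambda|D^2u|,\qquad
 F^+(x,-\xi,-M)\geq-\Mm(M)-|f|-d\Lambda|D^2u|.
\]
Combining these bounds with \eqref{e:order} and \eqref{e:bellman}, we obtain $F^-[z]\leq0\leq F^+[-z]$.

Choose $\varepsilon>0$ with $\lambda\|\Delta z\|_\infty\leq\eta/\varepsilon$, and set
\[
 G(x,s,\xi,M)=\max\Big\{F^-(x,\xi,M),\ \min\Big\{F^+(x,\xi,M),\ \lambda\trace M-\frac s\varepsilon\Big\}\Big\}.
\]
By \eqref{e:order}, $F^-\leq G\leq F^+$. In particular $G(x,s,0,0)=-f(x)$, and Lemma \ref{l:dirichlet} applies. Let $v$ solve $G=0$ with zero boundary values. Then $F^-[v]\leq0\leq F^+[v]$. By the choice of $\varepsilon$, the functions $z+\eta$ and $-z-\eta$ are respectively a supersolution and a subsolution of $G=0$. Comparison gives $|v|\leq z+\eta$.
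\end{proof}

\section{The boundary estimate}

We now bound $z$ near a thick set. The estimate involves only the modulus of continuity of $u$, and it does not depend on the smoothness of $\cL$ or $D$.

\begin{proposition}\label{p:boundary}
For each $\delta\in(0,1)$ there are $N\geq1$ and $\gamma\in(0,1)$, depending only on $d,\lambda,\Lambda,K,\delta$, such that the following holds. Let $D$ be a bounded open set, $E$ a $(\delta,r_0)$-thick set disjoint from $D$, $\cL$ an admissible operator, and $0\leq g\in C_c(\R^d)$. Suppose that $u,z\in C^2(D)\cap C(\overline D)$, that $z\geq0$ in $D$ and $z=0$ on $\p D$, and that
\begin{equation}\label{e:hyp}
 |\cL u|\leq g,\qquad\cL z\geq-g,\qquad\Mm(D^2z)\geq-g-d\Lambda|D^2u|\qquad\text{in }D.
\end{equation}
Then, for all $x\in D$ and $0<R\leq\min\{1,r_0\}$,
\begin{equation}\label{e:estimate}
 z(x)\leq N\omega_u(R)+N\Big(R^{-\gamma}\sup_Dz+\|g\|_d\Big)\dist(x,E)^\gamma.
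\end{equation}
\end{proposition}

\begin{proof}
With $C_H$ from Lemma \ref{l:harnack}, fix $\gamma\in(0,1)$ so small that
\begin{equation}\label{e:gamma}
 (1-C_H^{-1})\,4^\gamma<1,\qquad\delta^{-\gamma}<2.
\end{equation}
Suppose that for every integer $n\geq16$ there are data for which \eqref{e:estimate} fails with $N=n$. All the objects below depend on $n$, and we mostly omit this from the notation. Constants denoted by $C$ or $c$ never depend on $n$.

\smallskip
\noindent\emph{Step 1: rescaling at a contact point.} Put
\[
 t=n\Big(R^{-\gamma}\sup_Dz+\|g\|_d\Big),\qquad m=\max_{\overline D}\big(z-t\dist(\cdot,E)^\gamma\big).
\]
Then $m>n\,\omega_u(R)\geq0$ and $t>0$. The maximum is attained at a point $\bar x$ with $z(\bar x)>0$, so $\bar x\in D$ and $r=\dist(\bar x,E)>0$. Set $T=R/r$ and $\mu=m/(tr^\gamma)$. From $m+tr^\gamma=z(\bar x)\leq tR^\gamma/n$ we get
\begin{equation}\label{e:T}
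 1+\mu\leq T^\gamma/n.
\end{equation}
In particular $T\to\infty$ and $r\leq1/T$. Let $\hat D=(D-\bar x)/r$, $\hat E=(E-\bar x)/r$, and
\[
 \hat z(y)=\frac{z(\bar x+ry)-m}{tr^\gamma},\qquad
 \hat u(y)=\sqrt n\,\frac{u(\bar x+ry)-u(\bar x)}{tr^\gamma},\qquad
 \hat g(y)=\frac{2\sqrt n\,r^{2}}{tr^\gamma}\,g(\bar x+ry).
\]
By the definition of $m$,
\begin{equation}\label{e:zhat}
 \hat z(0)=1,\qquad\hat z(y)\leq\dist(y,\hat E)^\gamma\leq(1+|y|)^\gamma\ \text{ in }\hat D,\qquad\hat z=-\mu\ \text{ on }\p\hat D.
\end{equation}
Since $\omega_u(R)<m/n$ and $n\geq16$,
\begin{equation}\label{e:uhat}
 \hat u(0)=0,\qquad|\hat u|\leq\mu/4\ \text{ in }\overline{\hat D}\cap\overline B_T.
\end{equation}
Let $\hat\cL$ be the rescaled operator. Its second order coefficients $\hat A$ satisfy $\lambda I\leq\hat A\leq\Lambda I$, and its drift is bounded by $Kr$. By \eqref{e:hyp}, in $\hat D$,
\begin{gather}
 \hat\cL\hat z\geq-\hat g,\qquad\hat\cL(\hat z\pm\hat u)\geq-\hat g,\label{e:linear}\\
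 \Mm(D^2\hat z)\geq-\hat g-d\Lambda n^{-1/2}|D^2\hat u|.\label{e:minimal}
\end{gather}
Finally,
\begin{equation}\label{e:ghat}
 \|\hat g\|_d=2\sqrt n\,r^{1-\gamma}t^{-1}\|g\|_d\leq r^{1-\gamma}\leq T^{\gamma-1}.
\end{equation}
Thus $\|\hat g\|_d\to0$, and $\rho\|\hat g\|_d\leq\rho^\gamma$ for $\rho\leq T$.

\smallskip
\noindent\emph{Step 2: growth of $\hat z\pm\hat u$.} On $\overline B_T$ define
\[
 Z^\pm=\max\{\hat z\pm\hat u,-\mu/2\}\ \text{ in }\hat D,\qquad Z^\pm=-\mu/2\ \text{ outside }\hat D.
\]
By \eqref{e:zhat} and \eqref{e:uhat}, $\hat z\pm\hat u\leq-3\mu/4$ on $\p\hat D\cap\overline B_T$, so $Z^\pm$ are continuous. Near a point where $Z^\pm>-\mu/2$ we can use \eqref{e:linear}, and every other point is a minimum point of $Z^\pm$. Hence
\begin{equation}\label{e:Z}
 \Mp(D^2Z^\pm)+Kr|DZ^\pm|\geq-\hat g\quad\text{in the whole ball }B_T.
\end{equation}
Moreover,
\begin{equation}\label{e:sum}
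 Z^+(y)+Z^-(y)\leq2(1+|y|)^\gamma.
\end{equation}
Indeed, the sum equals $2\hat z$ if both functions exceed $-\mu/2$, it is at most $\hat z$ if exactly one does, and it is negative otherwise.

Let $a(\rho)=\sup_{B_\rho}Z^++\sup_{B_\rho}Z^-$, and note that both suprema are at least $Z^\pm(0)=1$. For $1\leq\rho\leq T/4$ we have $Kr\rho\leq K$, so Lemma \ref{l:harnack} applies to $Z^+$ and to $Z^-$. The two subsets of $B_\rho$ that it provides have a common point. Adding the two inequalities at this point, and using \eqref{e:sum} and \eqref{e:ghat}, we get
\[
 a(4\rho)-2(1+\rho)^\gamma\leq C_H\big(a(4\rho)-a(\rho)+2\rho^\gamma\big).
\]
Therefore
\[
 a(\rho)\leq(1-C_H^{-1})\,a(4\rho)+C\rho^\gamma.
\]
By \eqref{e:T}, \eqref{e:zhat} and \eqref{e:uhat}, we also have $a(T)\leq CT^\gamma$. Iterating down from $T$ and using \eqref{e:gamma}, we find $a(\rho)\leq C\rho^\gamma$ for $1\leq\rho\leq T$. Consequently,
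\begin{equation}\label{e:growth}
 Z^\pm(y)\leq C(1+|y|)^\gamma\quad\text{in }B_T.
\end{equation}

\smallskip
\noindent\emph{Step 3: a bound for $D^2\hat u$.} We claim that for every ball $B\subset\R^d$ and every $\tau>0$ there is $C=C(B,\tau)$ such that, for large $n$,
\begin{equation}\label{e:hessian}
 |D^2\hat u|\leq C+|D^2\hat z|\quad\text{in }\{y\in B\cap\hat D:\hat z(y)>0\}\setminus\Sigma_n,\qquad\text{where }|\Sigma_n|\leq2\tau.
\end{equation}
For large $n$ the ball $B^*$ of Lemma \ref{l:paraboloids} is compactly contained in $B_T$. By \eqref{e:growth}, the functions $W^\pm=e^{Z^\pm}$ are bounded in $B^*$, uniformly in $n$. At points where $Z^\pm>-\mu/2$, inequality \eqref{e:Z} gives
\[
 \Mp(D^2W^\pm)\geq W^\pm\big(\Mp(D^2Z^\pm)+\lambda|DZ^\pm|^2\big)\geq-W^\pm\Big(\hat g+\frac{K^2r^2}{4\lambda}\Big).
\]
The remaining points are minimum points of $W^\pm$. So $\Mp(D^2W^\pm)\geq-C(\hat g+1)$ in $B^*$, in the viscosity sense. Let $\Sigma_n$ be the union of the two exceptional sets given by Lemma \ref{l:paraboloids}.

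Take $y\in(B\cap\hat D)\setminus\Sigma_n$ with $\hat z(y)>0$. By \eqref{e:uhat}, $Z^\pm=\hat z\pm\hat u$ near $y$. By \eqref{e:growth}, $Z^\pm(y)=2\hat z(y)-Z^\mp(y)\geq-C$. Hence, at $y$,
\[
 D^2\hat z\pm D^2\hat u=D^2Z^\pm\leq e^{-Z^\pm}D^2W^\pm\leq CI,
\]
which proves \eqref{e:hessian}.

\smallskip
\noindent\emph{Step 4: the limit is a subsolution of $\Mm$.} Restore the index in $\hat E_n$. Since $\dist(0,\hat E_n)=1$, we may pass to a subsequence along which $\dist(\cdot,\hat E_n)$ converges locally uniformly to a function $\theta$. Let $\zeta_n=\max\{\hat z,0\}$ in $\hat D$ and $\zeta_n=0$ elsewhere. This is a continuous function on $\R^d$. Set
\[
 \zeta(y)=\limsup_{n\to\infty,\ y'\to y}\zeta_n(y').
\]
Then $\zeta$ is upper semicontinuous and, by \eqref{e:zhat},
\begin{equation}\label{e:zeta}
 \zeta(0)\geq1,\qquad0\leq\zeta(y)\leq\theta(y)^\gamma\leq(1+|y|)^\gamma.
\end{equation}
We claim that $\Mm(D^2\zeta)\geq0$ in $\R^d$.

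Suppose instead that $\phi\in C^2$ touches $\zeta$ strictly from above at $y_0$, with $\Mm(D^2\phi(y_0))<0$. Then $\zeta(y_0)>0$, for otherwise $\phi$ would have a local minimum at $y_0$. Choose a ball $B=B_\varrho(y_0)$, and then $\sigma>0$, such that
\[
 \Mm(D^2\phi)\leq-2\sigma\ \text{ and }\ \phi>2\sigma\ \text{ in }\overline B,\qquad\zeta<\phi-2\sigma\ \text{ on }\p B.
\]
For infinitely many $n$, the function $h=\zeta_n-\phi+2\sigma$ is negative on $\p B$ and satisfies $\max_Bh\geq\sigma$. We consider only these $n$. In the open set $U=\{y\in B:h(y)>0\}$ we have $\zeta_n>0$. Thus $U\subset\hat D$ and $h=\hat z-\phi+2\sigma\in C^2(U)$, while $h=0$ on $\p U$. Let
\[
 \Gamma=\big\{y\in U:\ |Dh(y)|\leq\sigma/(2\varrho),\ D^2h(y)\leq0\big\}.
\]
If $|\xi|<\sigma/(2\varrho)$, the maximum of $h(y)-\xi\cdot y$ over $\overline U$ is attained in $U$. So $Dh(\Gamma)$ contains $B_{\sigma/(2\varrho)}$. On $\Gamma$, the first inequality in \eqref{e:linear} gives
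\begin{equation}\label{e:contact}
 \lambda|D^2h|\leq-\trace(\hat AD^2h)\leq\hat g+Kr|D\hat z|+d\Lambda|D^2\phi|\leq\hat g+C.
\end{equation}
By the area formula,
\[
 |B_{\sigma/(2\varrho)}|\leq\int_\Gamma|\det D^2h|\leq C|\Gamma|+C\|\hat g\|_d^d.
\]
Hence $|\Gamma|\geq c>0$ for large $n$. Apply Step 3 with $\tau=c/4$. Since $|\{\hat g>\sigma\}|\to0$, for large $n$ there is a point $y\in\Gamma\setminus\Sigma_n$ with $\hat g(y)\leq\sigma$. At this point $|D^2\hat z|\leq C$ by \eqref{e:contact}, and then $|D^2\hat u|\leq C$ by \eqref{e:hessian}. Using $D^2\hat z(y)\leq D^2\phi(y)$ and \eqref{e:minimal}, we obtain
\[
 -2\sigma\geq\Mm(D^2\phi(y))\geq\Mm(D^2\hat z(y))\geq-\sigma-Cn^{-1/2}.
\]
This is false for large $n$, and the claim is proved.

\smallskip
\noindent\emph{Step 5: use of thickness.} The set $\hat E_n$ is $(\delta,T)$-thick, because $r_0/r\geq T$. Pick $e_n\in\hat E_n$ with $|e_n|=1$. Fix an integer $j\geq1$ and put $\rho=2\delta^{-j}$. By \eqref{e:zeta} and the definition of $\theta$,
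\[
 \varepsilon_n:=\sup_{\hat E_n\cap B_\rho(e_n)}\zeta\longrightarrow0.
\]
The function $\zeta-\varepsilon_n$ is a subsolution of $\Mm$. It is nonpositive on $\hat E_n\cap B_\rho(e_n)$ and at most $(2+\rho)^\gamma$ in $B_\rho(e_n)$. Once $T\geq\rho$, we can apply Definition \ref{d:thick} successively at the radii $\rho,\delta\rho,\dots,\delta^{j-1}\rho$. Since $0\in B_2(e_n)$, this gives
\[
 1-\varepsilon_n\leq\zeta(0)-\varepsilon_n\leq2^{-j}(2+\rho)^\gamma\leq4\,(\delta^{-\gamma}/2)^j.
\]
Letting $n\to\infty$ and then $j\to\infty$, we contradict \eqref{e:gamma}.
\end{proof}

\section{Proof of the splitting}

\begin{proof}[Proof of Theorem \ref{t:thick}]
Let $u\in S(f_1,f_2;\Omega)$ and put $\bar f=|f_1|+|f_2|$. Exhaust $\Omega$ by an increasing sequence of smooth sets $D_j\Subset\Omega$. Lemma \ref{l:approximation}, with $D=D_j$ and $\eta=1/j$, gives $\cL_j$, $u_j$ and $\tilde f_j$ such that $\cL_ju_j=\tilde f_j$ and $|u_j-u|\leq1/j$ in $D_j$, and
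\[
 f_1-e_j\leq\tilde f_j\leq f_2+e_j,\qquad\text{where }e_j\geq0,\quad\|e_j\|_d\leq1/j.
\]
Lemma \ref{l:smooth} then gives $z_j$ and $v_j$ with
\[
 v_j\in S(\tilde f_j,\tilde f_j;D_j),\qquad u_j-v_j\in S(0,0;D_j),\qquad|v_j|\leq z_j+1/j.
\]
By \eqref{e:two} and the ABP estimate,
\begin{equation}\label{e:sup}
 \sup_{D_j}z_j\leq C\|\tilde f_j\|_d\leq C\big(\|\bar f\|_d+1/j\big).
\end{equation}
The $v_j$ are thus uniformly bounded. They are locally equicontinuous by the interior H\"older estimate, which follows from the weak Harnack inequality. A subsequence converges locally uniformly to some $v\in C(\Omega)$. By stability, $v$ and $w=u-v$ satisfy
\[
 \Pp[v]\geq f_1,\qquad\Pm[v]\leq f_2,\qquad\Pp[w]\geq0\geq\Pm[w]\qquad\text{in }\Omega.
\]
It remains to prove \eqref{e:modulus} and that $v$ tends to zero at each $x_0\in\p\Omega$.

Let $E\subset\R^d\setminus\Omega$ be $(\delta,r_0)$-thick. Apply Proposition \ref{p:boundary} to $u_j$ and $z_j$ in $D_j$, with $g=|\tilde f_j|$. Since $\omega_{u_j}(R)\leq\omega_u(R)+2/j$ and $R\leq1$, letting $j\to\infty$ and using \eqref{e:sup} gives \eqref{e:modulus}. If $x_0\in E$, it follows that $\limsup_{x\to x_0}|v(x)|\leq N\omega_u(R)$ for all small $R$. This settles the points satisfying (a).

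Suppose that $x_0$ satisfies (b), and let $\ell>0$. As $z_j$ is of class $C^2$ and $\cL_jz_j\geq-|\tilde f_j|$, we have $\Pp[z_j-\ell\psi]\geq\ell-|\tilde f_j|$ in $D_j$. Also $z_j-\ell\psi\leq0$ on $\p D_j$. The ABP estimate gives $z_j\leq\ell\psi+C\|(|\tilde f_j|-\ell)^+\|_d$, and in the limit
\[
 |v|\leq\ell\psi+C\|(\bar f-\ell)^+\|_d\quad\text{in }\Omega.
\]
Letting $x\to x_0$ and then $\ell\to\infty$, we conclude that $v(x)\to0$. So $v$, extended by zero to $\p\Omega$, is continuous on $\overline\Omega$, and \eqref{e:splitting} holds.
\end{proof}

The other two theorems now follow from the examples of Lemma \ref{l:examples} and a removability argument.

\begin{proof}[Proof of Theorem \ref{t:fat}]
The first assertion follows from Lemma \ref{l:examples}(ii) and Theorem \ref{t:thick}. Now let $\Omega=B_1\setminus\Pi$. If $\Lambda>(d-k-1)\lambda$, then $\Pi$ is thick by Lemma \ref{l:examples}(i), and the points of $\p B_1$ satisfy (b). So Theorem \ref{t:thick} applies.

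Assume that $\Lambda\leq(d-k-1)\lambda$. The function $u=1-|x|^2$ belongs to $S(-2d\lambda,-2d\lambda;\Omega)$, and hence to every larger class. We show that no $w\in S(0,0;\Omega)$ agrees with $u$ on $\p\Omega$. Put $\sigma=\dist(\cdot,\Pi)$ and
\[
 \phi(x)=\int_{\sigma(x)}^1b(s)\,ds,\qquad b(s)=\frac{e^{Ks/\lambda}}{s}.
\]
Then $\phi\geq0$ in $\Omega$, $\phi\to+\infty$ at $\Pi$, and $|D\phi|=b(\sigma)$. The eigenvalues of $D^2\phi$ are $b(\sigma)/\sigma-Kb(\sigma)/\lambda$ once, $-b(\sigma)/\sigma$ with multiplicity $d-k-1$, and $0$ with multiplicity $k$. By the subadditivity of $\Mp$,
\[
 \Pp[\phi]\leq\big(\Lambda-(d-k-1)\lambda\big)\frac{b(\sigma)}{\sigma}\leq0.
\]
If $w$ existed, then for $\varepsilon>0$ we would have $\Pp[w-\varepsilon\phi]\geq0$ in $\Omega$. Moreover $w-\varepsilon\phi$ is nonpositive on $\p B_1\setminus\Pi$ and tends to $-\infty$ at $\Pi$. The maximum principle gives $w\leq\varepsilon\phi$, so $w\leq0$ in $\Omega$. By continuity, this contradicts $w(0)=u(0)=1$.
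\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
If $\Lambda>(d-1)\lambda$, the set $\R^d\setminus\Omega$ is thick by Lemma \ref{l:examples}(i), and Theorem \ref{t:thick} applies. In this case \eqref{e:modulus} holds with $E=\R^d\setminus\Omega$, and its constants depend on $\Omega$ only through the diameter. If $\Lambda\leq(d-1)\lambda$, the counterexample is the case $k=0$ of the preceding proof.
\end{proof}

\begin{remark}\label{r:converse}
Let $K=0$. Then $\R^d\setminus\Omega$ is thick if and only if there are $\delta\in(0,1/2]$ and $r_0>0$ with the following property: for all $y\notin\Omega$ and $0<r\leq r_0$, the function $u=-|x-y|^2$, with $f_1=f_2=-2d\lambda$, has a splitting in $\Omega'=\Omega\cap B_r(y)$ such that $|v|\leq r^2/4$ in $\Omega'\cap B_{\delta r}(y)$.

To see this, rescale so that $y=0$ and $r=1$. If the complement is thick, each point of $\p\Omega'$ either lies in it or has an exterior ball. Theorem \ref{t:thick} gives $|v(x)|\leq CR+C(|x|/R)^\gamma$ for $0<R\leq1$, with $C$ independent of $y$ and $r$. We choose $R$ small, and then $\delta$.

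Conversely, given such a splitting, $-w=|x|^2+v$ is a supersolution of $\Mm$ in $\Omega'$ which equals $|x|^2$ on $\p\Omega'$. If $z$ is as in Definition \ref{d:thick} with $E=\R^d\setminus\Omega$, comparison gives $z\leq|x|^2+v$ in $\Omega'$. Hence $z\leq\delta^2+1/4\leq1/2$ in $B_\delta$.
\end{remark}

\end{document}
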